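\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short cubulation of all triangle-free Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} Haettel showed that three families of triangle-free Artin
groups act freely on locally finite, finite-dimensional CAT(0) cube complexes.
We give a short proof that treats the three families together and applies to
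every triangle-free Artin group. The main step extends the tree action of a
single dihedral subgroup over the rest of the defining graph, using only
Euclidean boxes.
\end{minipage}
\end{center}

\section*{Introduction}

Let $\Gamma$ be a nonempty finite simple graph with vertex set $S$, in which
each edge $\{s,t\}$ carries an integer label $m_{st} \geq 2$. Write $w_m(s,t)$
for the alternating word of length $m$ in $s$ and $t$ that begins with $s$. The
Artin group of $\Gamma$ is
$$A(\Gamma)=\gen{S \mid w_{m_{st}}(s,t)=w_{m_{st}}(t,s)
\text{ for each edge } \{s,t\}},$$
and the Coxeter group $W(\Gamma)$ is its quotient by the squares of the
generators. We call $\Gamma$ \emph{triangle-free} if no three of its vertices
are pairwise adjacent.

\medskip

The question of whether every Artin group acts properly on a CAT(0) cube complex
goes back to Haglund and Wise (see~\cite{HW}). When all labels equal $2$, there
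is even a cocompact such action (see~\cite{CD}). For other labels cocompactness
is rare, as shown by Huang, Jankiewicz and Przytycki (see~\cite{HJP}) and by
Haettel (see~\cite{Hcc}). It is observed in~\cite{HJP} that when $\Gamma$ is a
tree, a proper action comes from the work of Liu and of Przytycki and Wise on
graph manifolds (see~\cite{Liu}, \cite{PW}).

\medskip

The closest earlier work is Haettel's article~\cite{H}. Its main theorem is the
conclusion of Theorem~\ref{thm:main} below for three families of graphs:
\begin{itemize}
\item[(A)] forests,
\item[(B)] bipartite graphs without the label $2$,
\item[(C)] triangle-free graphs without the label $3$.
\end{itemize}
All of these graphs are triangle-free. We give a simpler proof, in which this is
the only hypothesis.

\begin{mthm} \label{thm:main}
If $\Gamma$ is triangle-free, then there is a locally CAT(0) cube complex $M$
with $\pi_1(M) \simeq A(\Gamma)$ which is locally finite, finite-dimensional and
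non-compact, and has finitely many hyperplanes.
\end{mthm}

We have not found the statement in this generality in the literature. A square
labeled $2,2,2,3$ and a pentagon with all labels $3$ are two examples outside
the families (A), (B) and (C). The two corollaries of~\cite{H} extend
accordingly.

\begin{mcor} \label{cor:notcc}
Let $\Gamma$ be triangle-free, with an edge of label at least $3$ whose
endpoints both have valence at least $2$. Then $A(\Gamma)$ is properly
cubulated, but is not virtually cocompactly cubulated.
\end{mcor}

\begin{mcor} \label{cor:csq}
If $\Gamma$ is triangle-free, then $A(\Gamma)$ has the Haagerup property, is
weakly amenable with constant $1$, satisfies the Baum--Connes conjecture with
coefficients, has the Rapid Decay property, and has finite asymptotic dimension.
\end{mcor}

We take from~\cite{H} the plan of gluing one complex for each edge of $\Gamma$
along one complex for each vertex. We also take from there the two actions of a
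dihedral Artin group $\gen{a,b}$ that serve as building blocks: one on a
Euclidean space, and one on a tree, which comes from work of Brady and McCammond
(see~\cite{BM}). We prove all that we need about them. Adjoining the involution
that exchanges $a$ and $b$ lets us read both actions off one presentation,
whatever the parity of the label.

\medskip

The difficulty is that the axes of $a$ and $b$ in the tree share a segment,
along which they run in opposite directions. In cases (A) and (B), Haettel
identifies the segments of all the trees with one another, which requires a
bipartite graph. In case (C), he removes the overlap by replacing the tree with
a tree of polygons, which excludes the label $3$. This leads to two gluing
constructions and three verifications of nonpositive curvature.

\medskip

Our idea is to use one tree at a time. We put the tree on a single edge of
$\Gamma$, and over every other edge we carry its segment as a side of a
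Euclidean box. Then we take the product of the resulting families of spaces.
Different trees lie in different factors, so they never have to be matched. No
coloring and no polygons are needed, and there is one gluing and one link
argument. Extending walls from one piece at a time is a familiar strategy in
cubulation, used for graph manifolds in~\cite{PW}. Its cost here is dimension:
that of $M$ grows with the number of edges, whereas Haettel's complexes have
dimension at most $2+\max m_{st}$.

\medskip

The proof uses Bass--Serre trees, Van Kampen's theorem, and Gromov's criterion:
a finite-dimensional cube complex is locally CAT(0) if and only if its vertex
links are flag simplicial complexes (see~\cite[Theorem~II.5.20]{BH}). We also
use that each vertex link of a convex subcomplex of a CAT(0) cube complex is
\emph{full} in the ambient link, meaning that it contains every simplex whose
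vertices it contains. This is immediate for the only subcomplexes that we meet,
which are products of subtrees in products of trees.

\medskip

\textbf{Outline of the article:} Sections~\ref{sec:euclidean}
and~\ref{sec:tree} set up the two dihedral actions. Section~\ref{sec:extend}
contains the extension step, and Section~\ref{sec:glue} proves
Theorem~\ref{thm:main}. The corollaries are deduced in
Section~\ref{sec:corollaries}.

\section{The Euclidean action} \label{sec:euclidean}

Fix $m \geq 2$ and let $A_{ab}=\gen{a,b \mid w_m(a,b)=w_m(b,a)}$. Let
$G=A_{ab} \rtimes \gen{\iota}$, where $\iota$ has order $2$ and
$\iota a \iota=b$. Set $\rho=a\iota$, so that
$$a=\rho\iota, \qquad b=\iota\rho, \qquad ab=\rho^2.$$
Note that $\rho^n \in A_{ab}$ if and only if $n$ is even.

\begin{lem} \label{lem:presentation}
We have $G=\gen{\rho,\iota \mid \iota^2=1,\ \iota\rho^m=\rho^m\iota}$.
\end{lem}

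\begin{proof}
Eliminating $b$ presents $G$ as the quotient of
$\gen{a} * \gen{\iota \mid \iota^2}$ by the relation $w=\iota w \iota$, where
$w=w_m(a,\iota a\iota)$. In this free product we have $\rho^m=w\iota^m$, so the
relation says exactly that $\iota$ commutes with $\rho^m$.
\end{proof}

Let $\Sigma_{ab}=\R^m$, tiled by unit cubes, with standard basis
$u_1,\dots,u_m$. Set
$$\rho \cdot y=(y_m+1,y_1,\dots,y_{m-1}), \qquad
\iota \cdot y=(y_m,\dots,y_1).$$
The $m$-th power of the first map is the translation by $(1,\dots,1)$, which
commutes with the second map. By Lemma~\ref{lem:presentation} we obtain a
cubical action of $G$, in which
\begin{equation} \label{eq:action}
a \cdot y=(y_1+1,y_m,\dots,y_2), \qquad b \cdot y=(y_{m-1},\dots,y_1,y_m+1).
\end{equation}
So $a$ and $b$ act by the translation $+1$ on the coordinate axes
$\Sigma_a=\R u_1$ and $\Sigma_b=\R u_m$ respectively, and these axes meet only
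at $0$. Exchanging the names of $a$ and $b$ amounts to reversing the order of
the coordinates.

\section{The tree action} \label{sec:tree}

In this section $m \geq 3$. By Lemma~\ref{lem:presentation}, $\rho^m$ is central
and $G/\gen{\rho^m}=\Z/m\Z * \Z/2\Z$. Forgetting the vertices of valence $2$ in
the Bass--Serre tree of this free product gives an $m$-regular tree $T$, on
which $G$ acts transitively on vertices and on edges. There is a vertex $v_1$
with stabilizer $\gen{\rho}$, and $\rho$ permutes the $m$ edges at $v_1$
cyclically. One of these edges is $I=[v_0,v_1]$, where $v_0=\iota v_1$, and its
setwise stabilizer is $\gen{\rho^m,\iota}$.

\begin{lem} \label{lem:axes}
For $s \in \{a,b\}$, the set $T_s=\bigcup_{n \in \Z} s^nI$ is a line along which
$s$ translates by one edge. We have $av_0=v_1$, $bv_1=v_0$ and $T_a \cap T_b=I$.
\end{lem}

\begin{proof}
We have $av_0=\rho v_1=v_1$ and $aI=\rho I \neq I$, so the edges $a^nI$ form a
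path without backtracking. Applying $\iota$ gives the statements about $b$, with
$T_b=\iota T_a$. Apart from $I$, the edge of $T_a$ at $v_1$ is $\rho I$, and
that of $T_b$ is $b^{-1}I=\rho^{-1}I$. These differ since $m \geq 3$. So the two
lines part at $v_1$ and, applying $\iota$, at $v_0$.
\end{proof}

\begin{lem} \label{lem:separate}
The action of $A_{ab}$ on $T \times \Sigma_{ab}$ is free. If $s,t \in \{a,b\}$
(possibly equal), $g \in A_{ab}$, and $g(T_s \times \Sigma_s)$ meets
$T_t \times \Sigma_t$, then $g \in \gen{t}\gen{s}$.
\end{lem}

\begin{proof}
An element fixing a point of $T$ is conjugate in $G$ to some $\rho^n$ or
$\rho^n\iota$. It adds $n$ to the sum of the coordinates in $\Sigma_{ab}$, so if
it also fixes a point there, then $n=0$. No conjugate of $\iota$ lies in
$A_{ab}$, so $A_{ab}$ acts freely.

For the second claim, the lines $gT_s$ and $T_t$ share a vertex
$gs^iv_1=t^jv_1$. Replacing $g$ by $t^{-j}gs^i$, we may assume that $g$ fixes
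$v_1$, so that $g=\rho^n$ with $n$ even. If $n=0$ we are done. Otherwise,
replacing $(g,s,t)$ by $(g^{-1},t,s)$ if necessary, we may assume that $n>0$.

The line $g\Sigma_s$ is parallel to a coordinate axis and meets the coordinate
axis $\Sigma_t$, so each of its points has at most two nonzero coordinates. Its
point $\rho^n \cdot 0$ has $\min(n,m)$ nonzero coordinates. Hence $n=2$ and
$g=ab$. Now $\rho^2\Sigma_a=u_1+u_2+\R u_3$ meets no coordinate axis, and
$\rho^2\Sigma_b=u_1+\R u_2$ does not meet $\Sigma_b$. So $s=b$, $t=a$ and
$g=ts$.
\end{proof}

\section{Extending the tree action} \label{sec:extend}

From now on $\Gamma$ is triangle-free. By a \emph{simplex} of $\Gamma$ we mean
the empty set, a vertex or an edge, regarded as a subset of $S$. For a simplex
$\sigma$, let $A_\sigma$ and $W_\sigma$ be the Artin and Coxeter groups of the
labeled graph $\sigma$. An inclusion $\sigma \subset \tau$ induces a
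homomorphism $A_\sigma \to A_\tau$.

\begin{defi}
A \emph{system} $Y$ consists of the following data.
\begin{itemize}
\item For each simplex $\sigma$, a locally finite, finite-dimensional CAT(0)
cube complex $Y_\sigma$, with a cubical action of $A_\sigma$ that has finitely
many orbits of hyperplanes.
\item Embeddings onto convex subcomplexes $Y_\emptyset \to Y_s$ for each
vertex $s$, and $Y_s \to Y_{st}$ for each edge $\{s,t\}$ at $s$, the latter
being $\gen{s}$-equivariant.
\end{itemize}
For each edge $\{s,t\}$, we require that the two resulting embeddings
$Y_\emptyset \to Y_{st}$ coincide, and that $Y_s \cap Y_t=Y_\emptyset$ in
$Y_{st}$.
\end{defi}

Section~\ref{sec:euclidean} provides the \emph{Euclidean system} $\Sigma$, with
$\Sigma_\emptyset=\{0\}$, $\Sigma_s=\R$ and $\Sigma_{st}=\R^{m_{st}}$. If $Y$
and $Y'$ are systems, then so is the product
$(Y_\sigma \times Y'_\sigma)_\sigma$, with the diagonal actions.

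\begin{pro} \label{pro:extend}
Let $e=\{a,b\}$ be an edge with label at least $3$. There is a system $Y=Y^e$ in
which $Y_{ab}$ is the tree $T$ of Section~\ref{sec:tree}, with subcomplexes
$Y_a=T_a$, $Y_b=T_b$ and $Y_\emptyset=I$.
\end{pro}

\begin{proof}
The requirements at the edge $e$ hold by Lemma~\ref{lem:axes}. Identify $I$ with
$[0,1]$ so that $v_0=0$. For $s \in e$, identify $T_s$ equivariantly with
$\Sigma_s=\R$ so that $v_0=0$. The inclusion $Y_\emptyset \to Y_s$ becomes
$q \mapsto \eps_s q$, where $\eps_a=1$ and $\eps_b=-1$. It remains to treat the
simplices not contained in $e$.

\medskip

\emph{Simplices disjoint from $e$.} Let $J$ be the set of vertices joined to $a$
or to $b$ by an edge labeled $2$. If $\sigma \cap e=\emptyset$, set
$$\Omega_\sigma=W_\sigma/\gen{\sigma \cap J}, \qquad
Y_\sigma=\Sigma_\sigma \times [0,1]^{\Omega_\sigma}.$$
Here $A_\sigma$ acts diagonally, permuting the coordinates of the cube through
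the action of $W_\sigma$ on the finite set of cosets $\Omega_\sigma$. For
$\sigma=\emptyset$ we recover $Y_\emptyset=[0,1]$.

Write $\omega$ for the trivial coset. A generator $c \in \sigma$ fixes $\omega$
if and only if $c \in J$. So for an edge $\{c,d\}$ disjoint from $e$, the sets
$\Omega_c=\{\omega,c\omega\}$ and $\Omega_d=\{\omega,d\omega\}$ inject into
$\Omega_{cd}$. They intersect in $\Omega_\emptyset=\{\omega\}$, because either
one of them is $\{\omega\}$, or $\Omega_{cd}$ is the dihedral group $W_{cd}$, in
which $c \neq d$. We embed the corresponding cubes in one another by setting the
extra coordinates to $0$. Together with the embeddings of $\Sigma$, this meets
the requirements at $\{c,d\}$.

Explicitly, if $c \in J$ then $Y_c=\R \times [0,1]$, with
$c \cdot (r,q)=(r+1,q)$. Otherwise $Y_c=\R \times [0,1]^2$, with
$c \cdot (r,q,q')=(r+1,q',q)$. In both cases $Y_\emptyset$ is the segment on
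which all coordinates other than $q$ vanish.

\medskip

\emph{Edges $\{s,c\}$ with $s \in e$ and $c \notin e$.} Let $k=m_{sc}$. As
$\Gamma$ is triangle-free, $s$ is the only neighbor of $c$ in $e$, so $c \in J$
if and only if $k=2$. Set $Y_{sc}=\Sigma_{sc}=\R^k$, with the coordinates
ordered so that $Y_s=\Sigma_s$ is the axis $\R u_1$. Embed $Y_c$ in $\R^k$ by
\begin{align*}
(r,q) &\mapsto ru_2+\eps_s\, qu_1 && \text{if } k=2,\\
(r,q,q') &\mapsto ru_k+\eps_s\,(qu_1+q'u_{k-1}) && \text{if } k \geq 3.
\end{align*}
By~\eqref{eq:action}, $c$ adds $1$ to the last coordinate and reverses the order
of the others, so this map is $\gen{c}$-equivariant. Its image is a product of
intervals, and is a convex subcomplex. It meets $\R u_1$ exactly in the image of
$Y_\emptyset$, on which the map is $q \mapsto \eps_s qu_1$. This agrees with the
embedding of $Y_\emptyset$ through $Y_s$.
\end{proof}

\section{The gluing construction} \label{sec:glue}

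Consider the system
$$X=\Sigma \times \Sigma \times \prod_e Y^e,$$
where $e$ runs over the edges with label at least $3$. The second copy of
$\Sigma$ serves only to make the final complex non-compact in all cases. For
each simplex $\sigma$, let $M_\sigma=A_\sigma \backslash X_\sigma$. Note that
$M_\emptyset=X_\emptyset$ is a cube.

\begin{lem} \label{lem:embed}
Each $A_\sigma$ acts freely on $X_\sigma$. For $\sigma \subset \tau$, the
induced map $M_\sigma \to M_\tau$ is injective. For each edge $\{a,b\}$, we have
$M_a \cap M_b=M_\emptyset$ in $M_{ab}$.
\end{lem}

\begin{proof}
A generator $s$ translates the factor $\Sigma_s$ of $X_s$, in which
$X_\emptyset$ projects to $0$. So $A_s$ acts freely and $M_\emptyset \to M_s$ is
injective.

Let $\{a,b\}$ be an edge. We claim that $A_{ab}$ acts freely on $X_{ab}$, and
that for $s,t \in \{a,b\}$ and $g \in A_{ab}$,
\begin{equation} \label{eq:separate}
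gX_s \cap X_t \neq \emptyset \quad \Longrightarrow \quad g \in \gen{t}\gen{s}.
\end{equation}
It suffices to check both claims after projecting to some of the factors. If
$m_{ab} \geq 3$, project to $T \times \Sigma_{ab}$ and apply
Lemma~\ref{lem:separate}. If $m_{ab}=2$, project to $\Sigma_{ab}$: both claims
are clear for the standard action of $\Z^2$ on $\R^2$.

For $s=t$, \eqref{eq:separate} shows that $M_s \to M_{ab}$ is injective. If
$x \in X_a$ and $gx \in X_b$, then \eqref{eq:separate} gives $g=b^ja^i$, so
$a^ix \in X_a \cap X_b=X_\emptyset$. Hence $M_a \cap M_b=M_\emptyset$.
\end{proof}

Thus $M_\sigma$ is a locally CAT(0) cube complex with universal cover
$X_\sigma$. With a base vertex in $M_\emptyset$ we have
$\pi_1(M_\sigma)=A_\sigma$, and by equivariance the inclusions
$M_\sigma \subset M_\tau$ induce the natural maps $A_\sigma \to A_\tau$.

\medskip

Let $N$ be the union of the complexes $M_s$, for $s \in S$, glued along
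$M_\emptyset$. By Lemma~\ref{lem:embed}, for each edge $\{a,b\}$ the subcomplex
$M_a \cup M_b$ of $N$ is also a subcomplex of $M_{ab}$. Define $M$ by attaching
each $M_{ab}$ to $N$ along $M_a \cup M_b$. By construction, $M$ is the union of
its subcomplexes $M_\sigma$, and
\begin{equation} \label{eq:intersect}
M_\sigma \cap M_\tau=M_{\sigma \cap \tau}
\quad \text{for all simplices } \sigma,\tau.
\end{equation}

\begin{lem} \label{lem:pi1}
We have $\pi_1(M) \simeq A(\Gamma)$.
\end{lem}

\begin{proof}
We use Van Kampen's theorem. As $M_\emptyset$ is contractible, $\pi_1(N)$ is the
free group on $S$, and $\pi_1(M_a \cup M_b)$ is the free group on $\{a,b\}$. The
latter maps to $\pi_1(M_{ab})=A_{ab}$ by the natural quotient map. So attaching
$M_{ab}$ adds exactly the defining relation of $A_{ab}$.
\end{proof}

\begin{lem} \label{lem:flag}
Every vertex link of $M$ is a flag simplicial complex.
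\end{lem}

\begin{proof}
Let $L$ be the link of a vertex $x$, and let $L_\sigma \subset L$ be the link of
$x$ in $M_\sigma$, taken to be empty if $x \notin M_\sigma$. The $L_\sigma$ are
flag simplicial complexes covering $L$. We have
$L_\sigma \cap L_\tau=L_{\sigma \cap \tau}$ by~\eqref{eq:intersect}, and this
subcomplex is full in $L_\sigma$ because $X_{\sigma \cap \tau}$ is convex in
$X_\sigma$. Since every cell of $L$ lies in some $L_\sigma$, it follows that
each $L_\tau$ is full in $L$. In particular, two cells with the same vertices
lie in a common $L_\tau$, so $L$ is simplicial.

Let $p_1,\dots,p_n$ be pairwise adjacent vertices of $L$, and let $\sigma_i$ be
the smallest simplex of $\Gamma$ with $p_i \in L_{\sigma_i}$. Each edge
$[p_i,p_j]$ lies in some $L_\sigma$, and then
$\sigma_i \cup \sigma_j \subset \sigma$. So the elements of
$\tau=\sigma_1 \cup \dots \cup \sigma_n$ are pairwise adjacent in $\Gamma$. As
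$\Gamma$ is triangle-free, $\tau$ is a simplex. All the $p_i$ lie in $L_\tau$,
which is full and flag, so they span a simplex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The complex $M$ is the union of the finitely many subcomplexes $M_\sigma$. Each
of them is locally finite and finite-dimensional and has finitely many
hyperplanes, so the same holds for $M$. By Lemma~\ref{lem:flag} and Gromov's
criterion, $M$ is locally CAT(0), and by Lemma~\ref{lem:pi1} its fundamental
group is $A(\Gamma)$. Finally, for $s \in S$, the closed subset $M_s$ maps
continuously onto the infinite cylinder
$\gen{s} \backslash (\Sigma_s \times \Sigma_s)$, so $M$ is not compact.
\end{proof}

\section{Proofs of Corollaries} \label{sec:corollaries}

These deductions follow~\cite{H}. By Theorem~\ref{thm:main}, $A(\Gamma)$ acts
freely on the locally finite, finite-dimensional CAT(0) cube complex
$\widetilde{M}$, and hence acts metrically properly.

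\begin{proof}[Proof of Corollary~\ref{cor:notcc}]
A triangle-free Artin group with at least one edge is $2$-dimensional.
By~\cite[Theorem~1.1]{HJP}, if a $2$-dimensional Artin group is virtually
cocompactly cubulated, then every edge without an endpoint of valence $1$ has
label $2$. This fails for $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:csq}]
A group acting freely and metrically properly on a finite-dimensional CAT(0)
cube complex has the Haagerup property (see~\cite{NR}), is weakly amenable with
constant $1$ (see~\cite{GH}), and has the Rapid Decay property
(see~\cite{CR}). Groups with the Haagerup property satisfy the Baum--Connes
conjecture with coefficients (see~\cite{HK}). Lastly, an orbit map
$A(\Gamma) \to \widetilde{M}$ is a coarse embedding, and finite-dimensional
CAT(0) cube complexes have finite asymptotic dimension (see~\cite{Wr}).
\end{proof}

\begin{thebibliography}{HJP16}

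\bibitem[BM00]{BM} T.~Brady and J.~McCammond, \emph{Three-generator Artin groups
of large type are biautomatic}, J. Pure Appl. Algebra \textbf{151} (2000), 1--9.

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of
non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CD95]{CD} R.~Charney and M.~Davis, \emph{Finite $K(\pi,1)$s for Artin
groups}, in Prospects in topology, Ann. of Math. Stud. 138, Princeton Univ.
Press, 1995, 110--124.

\bibitem[CR05]{CR} I.~Chatterji and K.~Ruane, \emph{Some geometric groups with
rapid decay}, Geom. Funct. Anal. \textbf{15} (2005), 311--339.

\bibitem[GH10]{GH} E.~Guentner and N.~Higson, \emph{Weak amenability of
CAT(0)-cubical groups}, Geom. Dedicata \textbf{148} (2010), 137--156.

\bibitem[Hae15]{Hcc} T.~Haettel, \emph{Virtually cocompactly cubulated
Artin--Tits groups}, arXiv:1509.08711.

\bibitem[Hae22]{H} T.~Haettel, \emph{Cubulation of some triangle-free Artin
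groups}, Groups Geom. Dyn. \textbf{16} (2022), 287--304; arXiv:2003.09031.

\bibitem[HW10]{HW} F.~Haglund and D.~Wise, \emph{Coxeter groups are virtually
special}, Adv. Math. \textbf{224} (2010), 1890--1903.

\bibitem[HK01]{HK} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory
for groups which act properly and isometrically on Hilbert space}, Invent. Math.
\textbf{144} (2001), 23--74.

\bibitem[HJP16]{HJP} J.~Huang, K.~Jankiewicz and P.~Przytycki,
\emph{Cocompactly cubulated 2-dimensional Artin groups}, Comment. Math. Helv.
\textbf{91} (2016), 519--542.

\bibitem[Liu13]{Liu} Y.~Liu, \emph{Virtual cubulation of nonpositively curved
graph manifolds}, J. Topol. \textbf{6} (2013), 793--822.

\bibitem[NR97]{NR} G.~Niblo and L.~Reeves, \emph{Groups acting on CAT(0) cube
complexes}, Geom. Topol. \textbf{1} (1997), 1--7.

\bibitem[PW14]{PW} P.~Przytycki and D.~Wise, \emph{Graph manifolds with boundary
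are virtually special}, J. Topol. \textbf{7} (2014), 419--435.

\bibitem[Wri12]{Wr} N.~Wright, \emph{Finite asymptotic dimension for CAT(0) cube
complexes}, Geom. Topol. \textbf{16} (2012), 527--554.

\end{thebibliography}

\end{document}
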